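\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\EHA}{\mathbf{E\textup{-}HA}^{\omega}}
\newcommand{\WEHA}{\mathbf{WE\textup{-}HA}^{\omega}}
\newcommand{\CM}{\mathbf{CM}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\RDC}{\mathrm{RDC}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\IP}{\mathrm{IP}_{\forall}}
\newcommand{\DNS}{\mathrm{DNS}}
\newcommand{\LEM}[1]{\Sigma^0_{#1}\textup{-}\mathrm{LEM}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Mall}{\mathrm{M}_{<\varepsilon_0}}
\newcommand{\Rk}{\mathrm{Rk}}
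\newcommand{\pdefin}{:\equiv}
\newcommand{\cert}{\vartriangleright}
\newcommand{\rz}{\mathrel{\mathbf{r}}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\begin{frontmatter}

\title{Goodman's Theorem, Markov's Principle and the Arithmetic of Functional Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Goodman's theorem, choice in all finite types adds no first-order theorems to Heyting arithmetic. We show that this fails in the presence of Markov's principle, and we identify what is added: a hierarchy of first-order Markov principles indexed by the ordinals below $\varepsilon_0$. Over arithmetical double negation shift, these principles axiomatise exactly the first-order part of extensional finite-type arithmetic with choice, dependent choice and Markov's principle in all types. No single level of the hierarchy suffices. It follows that the characteristic principles of the Dialectica, Diller--Nahm and bounded functional interpretations are not conservative over their own arithmetical instances.
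\end{abstract}

\begin{keyword}
functional interpretations \sep Goodman's theorem \sep Markov's principle \sep axiom of choice \sep conservativity

\MSC 03F10 \sep 03F15 \sep 03F25 \sep 03F50 \sep 03F55
\end{keyword}

\end{frontmatter}

\section{Introduction}

G\"odel's Dialectica interpretation \cite{Godel} validates more than the arithmetic for which it was designed. It also validates the axiom of choice, Markov's principle and a form of independence of premise, and these \emph{characteristic principles} prove exactly the interpretable formulas \cite{Troelstra}. Later interpretations, such as the Diller--Nahm variant \cite{DN} and the bounded functional interpretation \cite{FO}, have characteristic principles of their own. Dinis and Oliva \cite{DO} obtain all of these as instances of one parametrised interpretation, and propose to compare instances by their characteristic principles. Such principles, however, are stated in the language of finite types, while the theory one set out to interpret is first-order. Which \emph{arithmetical} sentences does an interpretation validate? Do they all follow from the arithmetical instances of its characteristic principles? If not, what is missing?

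For Kleene's realizability the first question was answered by Troelstra \cite{Troelstra}, and for modified realizability there is a partial analysis by van Oosten \cite{vO}. For the axiom of choice alone the answer is Goodman's theorem \cite{Goodman76,Goodman78}: finite-type arithmetic with choice is conservative over Heyting arithmetic $\HA$. Beeson \cite{Beeson} extended it to full extensionality, and further proofs are given in \cite{BS,Coquand,Renardel}. Kohlenbach \cite{K99} showed that it depends on having full induction. The usual proof combines realizability with forcing, and Oliva \cite{Oliva} has asked whether other functional interpretations can be combined with forcing in a similar way.

Goodman's theorem survives the addition of any \emph{arithmetical} axioms to both sides, including the arithmetical instances of Markov's principle. It says nothing about Markov's principle applied to a function that choice has produced, and this is the use which functional interpretations permit. Suppose that a process can always either reach a goal or make a further step, and that it is absurd for the steps not to lower some ordinal. Then
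\[
\begin{array}{ll}
\mbox{choice} & \mbox{fixes one run of the process,} \\[1mm]
\mbox{transfinite induction} & \mbox{refutes that this run never reaches the goal,} \\[1mm]
\mbox{Markov's principle} & \mbox{finds the step at which it does.}
\end{array}
\]
The run occurs neither in the hypotheses nor in the conclusion. For each ordinal bound $\alpha$ we therefore get a first-order schema, which we call $\M_\alpha$.

In this paper we show that these schemata are new, and that, granted the double negation shift $\DNS$ for arithmetical formulas, nothing else is. Write $\Mall$ for their union over $\alpha<\varepsilon_0$. Our main result (Theorem \ref{thm-conservation}) is that
\[
\EHA + \AC + \RDC + \MP^\omega + \DNS
\quad \mbox{is conservative over} \quad
\HA + \DNS + \Mall ,
\]
and that it proves the latter theory. We then show (Theorem \ref{thm-strict}) that no fixed $\M_\alpha$ can replace $\Mall$, even with excluded middle for formulas of any fixed complexity. Thus the ordinal $\varepsilon_0$ governs a hierarchy of sentences which are all provable in Peano arithmetic. The separating sentences need only countable choice and Markov's principle for numbers, so Goodman's theorem already fails for these two. To our knowledge neither the failure nor the axiomatisation has been observed before. The exact result has two limits: it assumes $\DNS$, and it does not cover independence of premise. The negative results have no such restrictions.

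We introduce the principles $\M_\alpha$ in Section \ref{sec-principles}, prove the conservation theorem in Section \ref{sec-conservation}, and prove that the hierarchy does not collapse in Section \ref{sec-strict}. In Section \ref{sec-instances} we draw the consequences for the Dialectica, Diller--Nahm and bounded functional interpretations.

\subsection{Arithmetical theories}

We take $\HA$ and $\PA$ in the language with $0$, successor, $+$ and $\cdot$, and with logical symbols $\wedge, \to, \forall, \exists$. We write $\bot$ for $0=1$, and $A \vee B$ for $\exists z ((z = 0 \to A) \wedge (z \neq 0 \to B))$. A formula is \emph{arithmetical} if it belongs to this language, so it has no function variables, free or bound. The schema $\DNS$ is
\[ \forall x \neg\neg A \to \neg\neg \forall x A \qquad \mbox{($A$ arithmetical)}, \]
and $\LEM{k}$ is $A \vee \neg A$ for prenex $\Sigma^0_k$ formulas $A$. The theory $\PA(f)$ has an additional function symbol $f$, which may occur in induction axioms.

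\begin{notation}
The numeral for $n$ is $\num{n}$. Every number codes a finite sequence. We write $|s|$ for the length of $s$, $s * m$ for its extension by $m$, $s \subseteq t$ if $s$ is an initial segment of $t$, and $f \res n$ for the sequence of the first $n$ values of $f$. Ordinals below $\varepsilon_0$ are identified with their standard notations, ordered by $\prec$. For each such ordinal, transfinite induction up to it is provable, for all formulas, in each theory of arithmetic that we consider.
\end{notation}

We use three classical results. The first is Glivenko's theorem in the form it takes for predicate logic \cite{Troelstra}.

\begin{fact} \label{fact-glivenko}
If $\PA$ proves a sentence $A$, then $\HA + \DNS$ proves $\neg\neg A$.
\end{fact}

\begin{fact}[Partial reflection, \cite{KL}] \label{fact-reflection}
Fix a bound on logical complexity. Then $\PA(f)$ proves that a sentence within this bound is true whenever it is derivable in classical predicate logic from true sentences within this bound. The sentences may contain an extra predicate symbol, interpreted by a fixed formula of $\PA(f)$.
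\end{fact}

The third is Kreisel's theorem on ordinal recursive functionals \cite{Kreisel51}, in the form of the iterative algorithms of \cite{Avigad}.

\begin{fact} \label{fact-kreisel}
Let $\theta(y)$ be $\Sigma^0_1$ in $f$, and suppose $\PA(f) \vdash \exists y\, \theta(y)$. Then there are $\alpha < \varepsilon_0$ and a deterministic machine as follows. Its transitions are primitive recursive, and each may consult one value of $f$. Its states are labelled, primitive recursively, by ordinals below $\alpha$. Provably in $\PA(f)$, every transition lowers the label, and the run with oracle $f$ ends in a state whose output $y$ satisfies $\theta(y)$.
\end{fact}

\subsection{Theories in all finite types}

Let $\EHA$ and $\WEHA$ be the extensional and the weakly extensional version of Heyting arithmetic in all finite types \cite{K08}. In the following schemata $A_0$ is quantifier-free, and all formulas may have parameters of any type:
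\[
\begin{array}{ll}
\AC & \forall x^\sigma \exists y^\tau A(x,y) \to \exists f \forall x A(x, fx) \\[2mm]
\RDC & \forall x^\sigma (A(x) \to \exists y^\sigma (A(y) \wedge B(x,y))) \wedge A(a) \\[1mm]
 & \hspace{25mm} \to \exists f (f0 = a \wedge \forall n\, B(fn, f(n+1))) \\[2mm]
\MP^\omega & \neg\neg \exists x^\sigma A_0(x) \to \exists x^\sigma A_0(x) \\[2mm]
\IP & (\forall x^\sigma A_0(x) \to \exists y^\tau B(y)) \to \exists y^\tau (\forall x^\sigma A_0(x) \to B(y)).
\end{array}
\]
We write $\AC_{0,0}$ and $\MP$ for the cases of $\AC$ and $\MP^\omega$ in which $\sigma$ and $\tau$ are $\NN$. The theory of choice and Markov's principle is
\[ \CM \;\pdefin\; \EHA + \AC + \RDC + \MP^\omega . \]
When we add $\DNS$ to it, we still mean the schema for arithmetical formulas only.

\section{Markov Principles Indexed by Ordinals}
\label{sec-principles}

A process is given by a formula $S(x)$ describing its states, a formula $R(x,y)$ describing its steps, and a goal $G$. None of these is assumed to be decidable, and a state may have many successors.

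\begin{definition}[Rankings]
For formulas $R(x,y)$ and $K(x,\gamma)$, let $\Rk_\alpha(R,K)$ be the conjunction of $\forall x \exists \gamma \prec \alpha\, K(x,\gamma)$ and
\[ \forall x, y, \gamma, \delta\, (R(x,y) \wedge K(x,\gamma) \wedge K(y,\delta) \to \delta \prec \gamma). \]
\end{definition}

\begin{definition}[The principles $\M_\alpha$] \label{def-M}
For $\alpha < \varepsilon_0$, let $\M_\alpha$ be the schema
\[ \neg\neg \Rk_\alpha(R,K) \wedge \forall x (S(x) \to G \vee \exists y (S(y) \wedge R(x,y))) \wedge S(a) \;\to\; G, \]
where $S, R, K, G$ are arithmetical, possibly with parameters, and $x,y$ are not free in $G$. Let $\M^-_\alpha$ be the schema in which the second conjunct is strengthened to
\[ \forall x \exists y (S(x) \to G \vee (S(y) \wedge R(x,y))). \]
\end{definition}

Clearly $\M_\alpha$ implies $\M^-_\alpha$. All the content of these principles lies in the double negation.

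\begin{proposition} \label{prop-basic}
Let $\alpha < \varepsilon_0$.
\begin{enumerate}
\item[$(i)$] With $\neg\neg$ deleted, $\M_\alpha$ is provable in $\HA$. Hence $\PA \vdash \M_\alpha$.
\item[$(ii)$] $\HA + \M_\omega$ proves $\forall n (Q(n) \vee \neg Q(n)) \wedge \neg\neg \exists n Q(n) \to \exists n Q(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Prove $\forall x (S(x) \wedge K(x,\gamma) \to G)$ by induction on $\gamma \prec \alpha$.

$(ii)$ Let $G$ be $\exists n Q(n)$, let $S(x)$ be $\forall n < x\, \neg Q(n)$, and let $R(x,y)$ be $y = x+1 \wedge S(y)$. Let $K(x,\gamma)$ say that $\gamma = \max(n - x, 0)$ for the least $n$ with $Q(n)$. Since $Q$ is decidable, the second conjunct of $\M_\omega$ holds and $G$ implies $\Rk_\omega(R,K)$. So $\neg\neg G$ implies $\neg\neg\Rk_\omega(R,K)$, and we apply $\M_\omega$ with $a = 0$.
\end{proof}

\begin{proposition} \label{prop-lower}
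$\WEHA + \RDC + \MP$ proves $\M_\alpha$ for every $\alpha < \varepsilon_0$.
\end{proposition}

\begin{proof}
Assume the hypotheses of $\M_\alpha$. Call a pair $(x,b)$ \emph{good} if $b = 0 \to S(x)$ and $b \neq 0 \to G$. For every good pair $(x,b)$ there is a good pair $(y,c)$ with $c = 0 \to R(x,y)$. So $\RDC$ gives good pairs $(x_n,b_n)$ with $x_0 = a$ and $b_{n+1} = 0 \to R(x_n,x_{n+1})$.

Suppose that $\forall n\, b_n = 0$ and that $\Rk_\alpha(R,K)$. Induction on $\gamma \prec \alpha$ gives $\forall n \neg K(x_n,\gamma)$, although $x_0$ has a rank. Hence $\neg\neg\Rk_\alpha(R,K)$ implies $\neg \forall n\, b_n = 0$. By $\MP$ some $b_n$ is non-zero, and $G$ follows.
\end{proof}

For $\M^-_\alpha$ it is enough to have bounds on the choices. We isolate what is needed in a form that also applies to the bounded functional interpretation.

\begin{proposition} \label{prop-bounded}
Consider an extension of finite-type Heyting arithmetic that proves the following for all formulas, where $x,y,n$ range over numbers:
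\begin{enumerate}
\item[$(a)$] $\forall x \exists y A(x,y) \to \exists h \forall x \exists y \leq hx\, A(x,y)$,
\item[$(b)$] $\forall n (G \vee P(n)) \wedge \neg \forall n P(n) \to G$.
\end{enumerate}
Then it proves $\M^-_\alpha$ for every $\alpha < \varepsilon_0$. In particular, $\WEHA + \AC_{0,0} + \MP$ does.
\end{proposition}

\begin{proof}
Assume the hypotheses of $\M^-_\alpha$, and let $h$ be given by $(a)$ for the second one. Let $C(x,n)$ say that there is a sequence $x = x_0, \ldots, x_n$ with $x_{i+1} \leq h x_i$, $S(x_{i+1})$ and $R(x_i,x_{i+1})$ for all $i<n$. By induction, $\forall n (G \vee C(a,n))$.

Assume $\Rk_\alpha(R,K)$. We prove $\forall x (K(x,\gamma) \to \exists n \neg C(x,n))$ by induction on $\gamma \prec \alpha$. Let $K(x,\gamma)$. Each $y \leq hx$ has a rank $\delta$. If $\delta \prec \gamma$, the induction hypothesis gives $n_y$ with $\neg C(y,n_y)$. Otherwise $\neg R(x,y)$, and we put $n_y = 0$. If $n$ bounds these finitely many numbers, then $\neg C(x,n+1)$.

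Hence $\neg\neg\Rk_\alpha(R,K)$ implies $\neg\forall n\, C(a,n)$, and $(b)$ gives $G$.

For the last claim, $(a)$ follows from $\AC_{0,0}$. For $(b)$, use $\AC_{0,0}$ to obtain $f$ with $fn = 0 \to P(n)$ and $fn \neq 0 \to G$, and apply $\MP$ to $\neg \forall n\, fn = 0$.
\end{proof}

\section{Conservation over Arithmetic}
\label{sec-conservation}

As in \cite{Beeson,BS,Renardel}, we first use realizability to trade the finite types for one partial choice function, and then remove this function by forcing. Both steps have to be changed to accommodate Markov's principle. The intermediate theory is the following.

\begin{definition}[Choice predicates]
Let $B(q,m)$ be an arithmetical formula with no other free variables. The theory $\HA[B]$ extends $\HA$ by a binary predicate symbol $F$, induction for all formulas of the new language, and the axioms
\begin{enumerate}
\item[\textup{(F1)}] $F(q,m) \wedge F(q,m') \to m = m'$,
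\item[\textup{(F2)}] $F(q,m) \to B(q,m)$,
\item[\textup{(F3)}] $\exists m B(q,m) \to \exists m F(q,m)$,
\item[\textup{(F4)}] $\forall n (Q(n) \vee \neg Q(n)) \wedge \neg\neg \exists n Q(n) \to \exists n Q(n)$, for all formulas $Q$ of the new language.
\end{enumerate}
\end{definition}

\subsection{From finite types to a choice predicate}

To realize $\MP^\omega$ we need all functionals to be continuous. We therefore use Scott's graph model \cite{Scott} in place of indices of partial functions. We reason in $\HA[B]$.

By a \emph{set} we mean a set enumerable from $F$. This is a set of the form
\[ \{ m : \mbox{for some finite } w,\ \langle w, m \rangle \in W_e \mbox{ and $F$ holds of all pairs in } w \}, \]
where $W_e$ is the $e$-th recursively enumerable set. Quantification over sets is quantification over $e$, and equality of sets is extensional. Put
\[ X \cdot Y = \{ m : \langle u, m \rangle \in X \mbox{ for some finite } u \subseteq Y \}. \]
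The sets are closed under this application, and every enumeration operator with set parameters has the form $U \mapsto X \cdot U$. Thus we have $\lambda$-abstraction. We also have a pairing $X \oplus Y$ with projections $X_0$ and $X_1$. The number $n$ is represented by $\{n\}$. Successor and primitive recursion are given by enumeration operators.

\begin{definition}[Extensional realizability] \label{def-ext}
For types, let $X \approx_\NN Y$ mean that $X = Y = \{n\}$ for some $n$, and let $X \approx_{\sigma \to \tau} Y$ mean that $U \approx_\sigma V$ implies $X \cdot U \approx_\tau Y \cdot V$. For formulas with sets as parameters, define
\[
\begin{array}{lcl}
X \approx_{s = t} Y & \pdefin & \mbox{$s$ and $t$ denote the same number} \\[1mm]
X \approx_{A \wedge C} Y & \pdefin & X_0 \approx_A Y_0 \wedge X_1 \approx_C Y_1 \\[1mm]
X \approx_{A \to C} Y & \pdefin & \forall U, V (U \approx_A V \to X \cdot U \approx_C Y \cdot V) \\[1mm]
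X \approx_{\forall x^\sigma A} Y & \pdefin & \forall U, V (U \approx_\sigma V \to X \cdot U \approx_{A(U)} Y \cdot V) \\[1mm]
X \approx_{\exists x^\sigma A} Y & \pdefin & X_0 \approx_\sigma Y_0 \wedge X_1 \approx_{A(X_0)} Y_1 .
\end{array}
\]
We say that $X$ \emph{realizes} $A$ if $X \approx_A X$.
\end{definition}

These are partial equivalence relations, and $\approx_A$ does not change when a parameter of $A$ is replaced by an equivalent one. The relations $\approx_\sigma$ give a model of $\EHA$.

We need a form of the Kleene--Kreisel density theorem \cite{Kreisel59}. Let $\chi_n$ be the function with value $0$ below $n$ and value $1$ from $n$ on.

\begin{lemma}[Density] \label{lem-density}
For each type $\sigma$ there is a closed term $d \colon \NN \to \sigma$ such that $\EHA$ proves
\[ \forall P^{(\NN \to \NN) \to \NN} \exists n\, (P \chi_n = P (\lambda i . 0)) \;\to\; \forall H^{\sigma \to \NN} \forall x^\sigma \exists i\, (H(d i) = H x). \]
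\end{lemma}

\begin{proof}
See Appendix A.
\end{proof}

\begin{lemma}[Soundness of extensional realizability] \label{lem-ext-sound}
If $\CM$ proves a sentence $A$, then $\HA[B]$ proves that $A$ has a realizer.
\end{lemma}

\begin{proof}
For $\EHA + \AC$ this is the soundness theorem for extensional realizability \cite{Beeson,BS}. Its proof uses only $\lambda$-abstraction, pairing, primitive recursion and induction. Each theorem is realized by the $\lambda$-term read off its derivation. Extensionality holds because parameters matter only up to $\approx_\sigma$. If $X$ realizes $\forall x \exists y A$, then $\lambda U . (X \cdot U)_0$ is a choice function and respects $\approx_\sigma$. Two schemata remain.

\emph{Dependent choice}. A realizer of the premise maps an element together with a realizer of $A$ to another such pair, and to a realizer of $B$. Iterate it by primitive recursion, starting from $a$. By induction on $n$, equivalent inputs give equivalent results at stage $n$.

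\emph{Markov's principle}. We may assume that $A_0(x)$ is $Hx = 0$ with $H$ a variable. We first check that the model satisfies the premise of Lemma \ref{lem-density}. The zero function is represented by $Z = \{ \langle \{i\}, 0 \rangle : i \in \NN \}$, and $\chi_n$ by $Z_n = \{ \langle \{i\}, \chi_n i \rangle : i \in \NN \}$. If $P \cdot Z = \{m\}$, then $m$ is enumerated from a finite part of $Z$, which lies in $Z_n$ for large $n$. Since $P \cdot Z_n$ is a singleton, it equals $\{m\}$.

Now suppose that $\neg\neg \exists x (Hx = 0)$ has a realizer. Then $\neg\neg \exists x (Hx = 0)$ holds in the model, and so does $\neg\neg \exists i\, (H(di) = 0)$ by Lemma \ref{lem-density}. The equation $H(di) = 0$ is decidable, so by (F4) there is a least such $i$. Moreover $\{i\}$ is the set of those $j$ for which $H \cdot (d \cdot \{j\})$ contains $0$ and $H \cdot (d \cdot \{l\})$ contains a non-zero number for every $l < j$. This set is obtained from $H$ by an enumeration operator, and it depends only on the equivalence class of $H$. So $(d \cdot \{i\}) \oplus \emptyset$ realizes $\exists x (Hx = 0)$, extensionally in $H$.
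\end{proof}

\begin{proposition} \label{prop-step-one}
If $\CM$ proves an arithmetical sentence $A$, then $\HA[B] \vdash A$ for some $B$.
\end{proposition}

\begin{proof}
Let $\exists y C_i(\vec x, y)$, for $i < l$, be the existential subformulas of $A$. Let $B(q,m)$ be the disjunction of the formulas $\exists \vec x (q = \langle i, \vec x \rangle \wedge C_i(\vec x, m))$. For each subformula $C(\vec x)$ of $A$ define a set $c_C(\vec x)$, uniformly in $\vec x$:
\[
\begin{array}{l}
c_{s = t} = \emptyset, \qquad c_{C \wedge D} = c_C \oplus c_D, \qquad c_{C \to D} = \lambda U . c_D, \\[2mm]
c_{\forall y C}(\vec x) = \lambda U . \bigcup_{n \in U} c_C(\vec x, n), \\[2mm]
c_{\exists y C_i}(\vec x) = \bigcup \{ \{m\} \oplus c_{C_i}(\vec x, m) : F(\langle i, \vec x \rangle, m) \}.
\end{array}
\]
By simultaneous induction on $C$, the theory $\HA[B]$ proves that $C$ implies $c_C \approx_C c_C$, and that $X \approx_C Y$ implies $C$. For an implication, each claim uses the other one for the antecedent. For an existential formula that holds, (F1)--(F3) show that the union has exactly one member and that its $m$ is a witness. The other cases are immediate. Lemma \ref{lem-ext-sound} now gives $A$.
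\end{proof}

\subsection{Ranking provably well-founded trees}

The next lemma is the source of the ordinals in the conservation theorem.

\begin{lemma}[Ranking lemma] \label{lem-ranking}
Let $S(s)$ be an arithmetical formula with no other free variables. Suppose that $\PA$ proves $S$ to be closed under initial segments, and that $\PA(g) \vdash \exists n \neg S(g \res n)$. Let $R(s,t)$ be $S(t) \wedge \exists m (t = s * m)$. Then $\PA \vdash \Rk_\alpha(R,K)$ for some $\alpha < \varepsilon_0$ and some arithmetical $K$.
\end{lemma}

\begin{proof}
Introduce a function $h$ that collects Skolem functions for the subformulas of $S$. Its defining property is a sentence $\Pi^0_1$ in $h$. This sentence makes $S$ equivalent to a formula primitive recursive in $h$, and it holds of a function $h_0$ definable in $\PA$. So $\PA(g,h)$ proves a $\Sigma^0_1$ statement: for some $n$, either the defining property of $h$ fails or $g \res n$ fails the primitive recursive form of $S$. Apply Fact \ref{fact-kreisel} to the join of $g$ and $h$, and substitute $h_0$ for $h$. We obtain a machine with oracle $g$, arithmetical transitions and labels below some $\alpha_0 < \varepsilon_0$. Provably in $\PA(g)$, it outputs an $n$ with $\neg S(g \res n)$.

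Argue in $\PA$. Given $s$ with $S(s)$, run the machine with $s$ in place of $g$, until it either asks for a value at some $j \geq |s|$ or ends with an output $n$. In the second case $n > |s|$, as we see by taking for $g$ the extension of $s$ by zeros. Let $\gamma$ be the label of the state reached. Put $l = j + 1 - |s|$ in the first case and $l = n - |s|$ in the second. Assign to $s$ the ordinal $\omega \cdot \gamma + l$, and assign $0$ to all sequences outside $S$.

Suppose $R(s,t)$. The run with $t$ either stops at the same state as the run with $s$, and then $l$ drops by one, or it goes further, and then $\gamma$ drops. So the graph $K$ of the assignment satisfies $\Rk_{\omega \cdot \alpha_0}(R,K)$.
\end{proof}

\subsection{Forcing with certificates}

In Goodman's forcing, a search is forced to be non-failing as soon as every condition can be extended so that it succeeds. This gives no reason why a particular run should succeed, and (F4) is not forced. We repair this by requiring that each forced formula also have a classical proof, in the manner of the Aczel slash \cite{Aczel}.

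Fix a derivation of an arithmetical sentence $A$ in $\HA[B]$. Let $\Theta$ be the finite set consisting of the universal closures of the non-logical axioms used, of (F1)--(F3), of the equality axioms and of Robinson's axioms. Let $\mathcal F$ be the finite set of subformulas of $A$ and of $\exists m B(q,m)$.

\begin{definition}[Conditions and certificates]
A \emph{condition} is a finite function $p$ such that $B(q,m)$ holds whenever $p(q) = m$. We say that $p$ \emph{certifies} a sentence $\varphi$, and write $p \cert \varphi$, if $\varphi$ is derivable in classical predicate logic from
\begin{enumerate}
\item[$(i)$] the sentences in $\Theta$,
\item[$(ii)$] the sentences $F(\num{q}, \num{m})$ with $p(q) = m$, and
\item[$(iii)$] the sentences $C(\num{n}_1, \ldots, \num{n}_j)$ such that $C \in \mathcal F$ and $C(n_1,\ldots,n_j)$ holds.
\end{enumerate}
\end{definition}

Since $\mathcal F$ is finite, both notions are expressed by arithmetical formulas. Provably in $\HA$, certification is preserved under extension of $p$ and closed under classical consequence. From now on $p, p', p''$ range over conditions, and free variables to the right of $\cert$ are understood to be replaced by numerals.

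\begin{definition}[Forcing]
For each formula $\varphi$ of $\HA[B]$, the arithmetical formula $p \Vdash \varphi$ is the conjunction of $p \cert \varphi$ and the following:
\[
\begin{array}{lcl}
s = t & : & s = t \\[1mm]
F(s,t) & : & \forall p' \supseteq p\, \exists p'' \supseteq p'\, (p''(s) = t) \\[1mm]
\psi \wedge \theta & : & (p \Vdash \psi) \wedge (p \Vdash \theta) \\[1mm]
\psi \to \theta & : & \forall p' \supseteq p\, ((p' \Vdash \psi) \to (p' \Vdash \theta)) \\[1mm]
\forall x \psi & : & \forall x\, (p \Vdash \psi) \\[1mm]
\exists x \psi & : & \forall p' \supseteq p\, \exists p'' \supseteq p'\, \exists x\, (p'' \Vdash \psi).
\end{array}
\]
\end{definition}

\begin{lemma} \label{lem-forcing}
For each formula $\varphi$, the following are provable in $\HA$.
\begin{enumerate}
\item[$(i)$] If $p \Vdash \varphi$ and $p' \supseteq p$, then $p' \Vdash \varphi$.
\item[$(ii)$] If $p \cert \varphi$ and $\forall p' \supseteq p\, \exists p'' \supseteq p'\, (p'' \Vdash \varphi)$, then $p \Vdash \varphi$.
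\item[$(iii)$] If $x$ is the value of the term $t$, then $p \Vdash \varphi(t)$ is equivalent to $p \Vdash \varphi(x)$.
\item[$(iv)$] If $\varphi \in \mathcal F$, then $p \Vdash \varphi$ is equivalent to $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on $\varphi$. Part $(i)$ is immediate.

$(ii)$ For equations take $p' = p$. For $F$ and $\exists$, compose the two extensions. For $\wedge$ and $\forall$, note that $p$ certifies the conjuncts and the instances, and apply the induction hypothesis. For $\psi \to \theta$, let $p_1 \supseteq p$ force $\psi$. Then $p_1 \cert \theta$. Every extension of $p_1$ has an extension forcing $\psi \to \theta$, and hence $\theta$. So $p_1 \Vdash \theta$ by the induction hypothesis.

$(iii)$ Robinson's axioms prove that a closed term equals the numeral of its value, so the certificates agree.

$(iv)$ If $\varphi$ holds, then every condition certifies it. By the induction hypothesis, the clause that defines $p \Vdash \varphi$ is equivalent to $\varphi$. For $\to$ and $\exists$ one takes $p' = p$ in one direction.
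\end{proof}

\begin{lemma}[Certified searches terminate] \label{lem-certified}
Let $Q(n,z)$ be a formula of $\HA[B]$. Then $\PA(g)$ refutes that $g$ is a sequence $z, p_0, p_1, \ldots$ in which $p_0 \subseteq p_1 \subseteq \cdots$ are conditions with
\[ p_0 \cert \exists n\, Q(n,\num{z}) \qquad \mbox{and} \qquad p_{j+1} \cert \neg Q(\num{j},\num{z}) \quad \mbox{for all } j. \]
\end{lemma}

\begin{proof}
Suppose $g$ is such a sequence. Interpret $F(q,m)$ as: either $p_j(q) = m$ for some $j$, or no $p_j$ is defined at $q$ and $m$ is least with $B(q,m)$. This is a formula of $\PA(g)$. Under this interpretation (F1)--(F3) hold. The other members of $\Theta$ hold as well, since we have induction and classical logic. So all the assumptions allowed in a certificate from any $p_j$ are true, and they have bounded complexity. By Fact \ref{fact-reflection}, both $\exists n Q(n,z)$ and $\forall j \neg Q(j,z)$ are true, which is a contradiction.
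\end{proof}

\begin{proposition}[Soundness of forcing] \label{prop-step-two}
If $\HA[B]$ proves an arithmetical sentence $A$, then so does $\HA + \DNS + \Mall$.
\end{proposition}

\begin{proof}
We show, by induction along the fixed derivation, that $\HA + \DNS + \Mall$ proves that each of its formulas is forced by all conditions, for all values of the free variables. Then the empty condition forces $A$, and Lemma \ref{lem-forcing}\,$(iv)$ gives $A$. Every formula of the derivation follows classically from $\Theta$, so its instances are certified. In the same way, once the antecedent of such a formula is certified, so is its consequent. It therefore suffices to check the second conjunct in the definition of forcing.

\emph{Logic}. The verification is the usual one for Kripke semantics, using parts $(i)$ and $(iii)$ of Lemma \ref{lem-forcing}. Ex falso holds because $p \Vdash \bot$ implies $\bot$. Consider the rule leading from $\psi(x) \to \theta$ to $\exists x \psi \to \theta$. If $p \Vdash \exists x \psi$, then $p \cert \theta$, and every extension of $p$ has an extension forcing $\theta$. Hence $p \Vdash \theta$ by part $(ii)$.

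\emph{Arithmetic}. The axioms for equality, successor, $+$ and $\cdot$ are forced because they are true. If $p$ forces $\psi(0)$ and $\forall x (\psi(x) \to \psi(x+1))$, then $\forall x\, (p \Vdash \psi(x))$ by induction in $\HA$.

\emph{Axioms} (F1)--(F3). The first holds because conditions are functions. If $p \Vdash F(q,m)$, then $p''(q) = m$ for some condition $p''$. So $B(q,m)$ holds, and it is forced by Lemma \ref{lem-forcing}\,$(iv)$. If $p \Vdash \exists m B(q,m)$, then $B(q,m)$ holds for some $m$. Any $p' \supseteq p$ is either defined at $q$ or can be extended by $(q,m)$. In both cases we obtain a condition forcing $F(q,m')$ for some $m'$.

\emph{Axiom} (F4). Code the parameters of $Q$ by one variable $z$. Let $S(s)$ say that $|s| \leq 1$, or that $s = \langle z, p_0, \ldots, p_n \rangle$ satisfies the requirements of Lemma \ref{lem-certified} as far as it goes. Let $R$ be as in Lemma \ref{lem-ranking}. By these two lemmas $\PA \vdash \Rk_\alpha(R,K)$ for some $\alpha < \varepsilon_0$ and some $K$. By Fact \ref{fact-glivenko},
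\[ \HA + \DNS \vdash \neg\neg\Rk_\alpha(R,K). \]
Now let $p$ force the antecedent of (F4), and let $p_0 \supseteq p$. We must prove
\[ G \;\pdefin\; \exists p' \supseteq p_0\, \exists n\, (p' \Vdash Q(n,z)). \]
Take as states the sequences in $S$ that begin with $\langle z, p_0 \rangle$. Since $p \cert \neg\neg \exists n Q(n,\num{z})$ and certificates are classical, $\langle z, p_0 \rangle$ is a state. Let $s = \langle z, p_0, \ldots, p_n \rangle$ be any state. As $p$ forces $Q(n,z) \vee \neg Q(n,z)$, some $p_{n+1} \supseteq p_n$ forces one of the disjuncts. If it forces the first, then $G$ holds. If it forces the second, then it also certifies it, so $s * p_{n+1}$ is a state and $R(s, s * p_{n+1})$. These are the hypotheses of $\M_\alpha$, and we conclude $G$.
\end{proof}

\begin{theorem}[Goodman's theorem with Markov's principle] \label{thm-conservation}
For every arithmetical sentence $A$,
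\[ \CM + \DNS \vdash A \qquad \mbox{if and only if} \qquad \HA + \DNS + \Mall \vdash A. \]
The same holds when any set of arithmetical sentences is added to both theories.
\end{theorem}

\begin{proof}
From right to left, apply Proposition \ref{prop-lower}. For the converse, let $D$ be the conjunction of the arithmetical axioms used in a proof of $A$, including the closed instances of $\DNS$. Then $\CM \vdash D \to A$. By Propositions \ref{prop-step-one} and \ref{prop-step-two}, $\HA + \DNS + \Mall$ proves $D \to A$.
\end{proof}

\section{The Hierarchy Does Not Collapse}
\label{sec-strict}

Fix $k \geq 1$ and $0 < \alpha < \varepsilon_0$, and put $\beta = \omega \cdot \alpha + \omega$. We construct a realizability interpretation of $\HA + \DNS + \LEM{k} + \M_\alpha$ under which an instance of $\M^-_\beta$ fails. The idea is to have a classical theory prove that a certain tree is ranked below $\beta$, while it also proves, one node at a time, that a generic function is a path through the tree. Genericity will prevent the path from being used against any ranking below $\alpha$.

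\subsection{A tree with an undetermined index}

Let $\mathcal P$ be $\PA$ with all true $\Pi^0_k$ sentences. Let $\mathcal U$ be $\PA$ with the uniform reflection schema for $\PA$ and all true $\Pi^0_{k+2}$ sentences. Both theories are sound and arithmetically definable, and $\mathcal U$ extends $\mathcal P$. By the truth definition for $\Pi^0_k$ sentences, $\mathcal U$ also proves uniform reflection for $\mathcal P$. The following is a simple case of the flexible formulas of Mostowski \cite{Mostowski} and Kripke \cite{Kripke}.

\begin{lemma} \label{lem-flexible}
There is an arithmetical formula $E(y)$ such that $\PA \vdash \exists ! y\, E(y)$ and $\mathcal U + E(\num{n})$ is consistent for every $n$.
\end{lemma}

\begin{proof}
By the diagonal lemma, let $E(y)$ say: the least $\mathcal U$-proof of a sentence of the form $\neg E(\num{m})$ has $m = y$, or there is no such proof and $y = 0$. Unique existence is provable in $\PA$. If there were such a proof, the least one would prove a false sentence, which contradicts the soundness of $\mathcal U$.
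\end{proof}

Let $r$ denote the partial function computed, with oracle $\emptyset^{(k)}$, by the machine whose index is the unique $y$ with $E(y)$. For the rest of this section put
\[
\begin{array}{lcl}
S(s) & \pdefin & \neg\neg (\mbox{on the initial segments of $s$, the function $r$ is defined,} \\
 & & \qquad \mbox{has values below $\beta$, and is strictly decreasing}) \\[1mm]
R(s,t) & \pdefin & \neg\neg (S(t) \wedge \exists m (t = s * m)) \\[1mm]
K(s,\gamma) & \pdefin & (S(s) \wedge r(s) = \gamma) \vee (\neg S(s) \wedge \gamma = 0) \\[1mm]
G & \pdefin & \exists y\, E(y).
\end{array}
\]
Then $\PA$ proves $G$, proves $\Rk_\beta(R,K)$, and proves that $S$ is closed under initial segments. Choose $g \colon \NN \to \NN$ that meets every arithmetical dense set of finite sequences, and let
\[ \mathcal T \;=\; \mathcal P + \{ S(\num{s}) : s \mbox{ is an initial segment of } g \}. \]

\begin{lemma} \label{lem-T}
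The theory $\mathcal T$ is consistent and proves no sentence $E(\num{n})$. It proves $S(\num{t})$ only if $t$ is an initial segment of $g$.
\end{lemma}

\begin{proof}
Any proof in $\mathcal T$ can be carried out in $\mathcal P + S(\num{s})$ for all long enough initial segments $s$ of $g$. Consider the finite function $t \mapsto |s| - |t|$, defined for $t \subseteq s$. It has infinitely many indices $e$ for which $\PA + E(\num{e})$ proves that $S$ holds exactly of the initial segments of $s$. For each of them $\mathcal P + E(\num{e})$ is consistent, by Lemma \ref{lem-flexible}, and extends $\mathcal P + S(\num{s})$. All three claims follow; for the second, take $e \neq n$.
\end{proof}

\begin{lemma}[No provable descent below $\alpha$] \label{lem-descent}
Let $R'(x,y)$ and $K'(x,\gamma)$ be arithmetical formulas with no other free variables, and suppose $\mathcal T \vdash \Rk_\alpha(R',K')$. Then there is no sequence $x_0, x_1, \ldots$ recursive in $\emptyset^{(k)}$ and $g$ such that $\mathcal T \vdash R'(\num{x}_i, \num{x}_{i+1})$ for all $i$.
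\end{lemma}

\begin{proof}
Suppose a machine computes such a sequence. Say that a finite sequence $s$ \emph{secures} $n$ if the machine, with $s$ in place of $g$, computes values $x_0, \ldots, x_n$, and $\mathcal P + S(\num{s})$ proves $\Rk_\alpha(R',K')$ and $R'(\num{x}_i,\num{x}_{i+1})$ for all $i < n$. This relation is $\Sigma^0_{k+1}$ and is preserved when $s$ is extended. Every $n$ is secured by an initial segment of $g$.

Consider the $\Pi^0_{k+2}$ formula
\[ \Psi(s) \;\pdefin\; \forall s' \supseteq s\, \forall n\, \exists t \supseteq s'\, (t \mbox{ secures } n). \]
The set of those $s$ for which either $\Psi(s)$ holds, or some $n$ is secured by no extension of $s$, is arithmetical and dense. So it contains an initial segment $s_*$ of $g$. The second alternative is impossible for $s_*$. Hence $\Psi(\num{s}_*)$ is true, and it is a theorem of $\mathcal U$.

\emph{Building a tree}. Argue in $\PA + \Psi(\num{s}_*)$. To each sequence $\delta = \langle \delta_0, \ldots, \delta_n \rangle$ with $\alpha = \delta_0 \succ \cdots \succ \delta_n$ we assign a sequence $s_\delta$ that secures $n$. Let $s_{\langle \alpha \rangle}$ be the first extension of $s_*$ found to secure $0$. For $\gamma \prec \delta_n$, let $s_{\delta * \gamma}$ be the first extension of $s_\delta * \gamma$ found to secure $n+1$. These searches are recursive in $\emptyset^{(k)}$, and they succeed by $\Psi(\num{s}_*)$. Define
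\[
r_0(t) = \left\{
\begin{array}{ll}
\omega \cdot \alpha + (|s_{\langle \alpha \rangle}| - |t|) & \mbox{if } t \subseteq s_{\langle \alpha \rangle}, \\[1mm]
\omega \cdot \gamma + (|s_{\delta * \gamma}| - |t|) & \mbox{if } s_\delta * \gamma \subseteq t \subseteq s_{\delta * \gamma}.
\end{array}
\right.
\]
The entry of $t$ that follows $s_\delta$ names the next ordinal $\gamma$. So $t$ determines which case applies, and $r_0$ is a partial function recursive in $\emptyset^{(k)}$. Its values are below $\beta$. They decrease strictly along each $s_\delta$, because $r_0(s_\delta) = \omega \cdot \delta_n$ and $\omega \cdot \gamma + l \prec \omega \cdot \delta_n$ whenever $\gamma \prec \delta_n$ and $l$ is finite. The description of $r_0$ gives a particular index $e$, for which these facts are provable in $\PA + \Psi(\num{s}_*)$.

\emph{Deriving a contradiction}. Argue in $\mathcal U + E(\num{e})$. Here $r = r_0$, so $S(s_\delta)$ holds for every $\delta$. By reflection for $\mathcal P$, the statements proved from $S(\num{s}_\delta)$ in the definition of securing are true. Thus $\Rk_\alpha(R',K')$ holds. Write $x_\delta$ for the value $x_n$ computed from $s_\delta$. Since $s_{\delta * \gamma}$ extends $s_\delta$, we also have $R'(x_\delta, x_{\delta * \gamma})$ for all $\gamma \prec \delta_n$.

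We claim that $K'(x_\delta, \eta)$ implies $\eta \succeq \delta_n$, and we use induction on the last entry $\delta_n$. Suppose $K'(x_\delta,\eta)$ with $\eta \prec \delta_n$. Then $x_{\delta * \eta}$ has a rank $\eta'$, and $\eta' \prec \eta$ because $K'$ is a ranking. This contradicts the induction hypothesis for $\delta * \eta$.

So $x_{\langle \alpha \rangle}$ has no rank below $\alpha$, contrary to $\Rk_\alpha(R',K')$. We have shown that $\mathcal U + E(\num{e})$ is inconsistent, which contradicts Lemma \ref{lem-flexible}.
\end{proof}

\subsection{Realizability with provability}

We use Kleene's device of adding provability to the clauses of realizability \cite{Kleene}. Write $e \cdot n$ for the value at $n$ of machine $e$ with oracles $\emptyset^{(k)}$ and $g$, and $e_0, e_1$ for the components of $e$ as a pair.

\begin{definition}
For arithmetical sentences define
\[
\begin{array}{lcl}
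e \rz s = t & \pdefin & s = t \mbox{ is true} \\[1mm]
e \rz A \wedge C & \pdefin & e_0 \rz A \mbox{ and } e_1 \rz C \\[1mm]
e \rz \exists x A & \pdefin & e_1 \rz A(\num{e}_0) \\[1mm]
e \rz A \to C & \pdefin & \mathcal T \vdash A \to C, \mbox{ and } e \cdot n \rz C \mbox{ whenever } n \rz A \\[1mm]
e \rz \forall x A & \pdefin & \mathcal T \vdash \forall x A, \mbox{ and } e \cdot n \rz A(\num{n}) \mbox{ for all } n.
\end{array}
\]
\end{definition}

Every realized sentence is provable in $\mathcal T$. As $\mathcal T$ is consistent, a negation that is provable in $\mathcal T$ is realized by every number. Realizers of $A \vee C$ amount, effectively, to a choice of a disjunct together with a realizer of it.

\begin{lemma} \label{lem-realized}
Every sentence provable in $\HA + \DNS + \LEM{k} + \M_\alpha$ is realized.
\end{lemma}

\begin{proof}
All the axioms are theorems of $\PA$, by Proposition \ref{prop-basic}\,$(i)$. So the provability requirements are met, and the usual realizers work for $\HA$.

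\emph{Double negation shift}. If the antecedent is realized, then the consequent is a negation provable in $\mathcal T$.

\emph{Excluded middle}. The oracle $\emptyset^{(k)}$ decides $\Sigma^0_k$ sentences. The negation of a false one is provable in $\mathcal P$, and hence realized. True prenex $\Sigma^0_j$ and $\Pi^0_j$ sentences with $j \leq k$ are realized uniformly, by induction on $j$: they are provable in $\mathcal P$, and the oracle finds the existential witnesses.

\emph{The schema $\M_\alpha$}. Consider a closed instance with formulas $S', R', K', G'$, and a realizer of its antecedent. Then $\mathcal T \vdash \Rk_\alpha(R',K')$. Start from $x_0 = a$ and the given realizer of $S'(\num{a})$, and apply the realizer of the second conjunct repeatedly. Each application yields either a realizer of $G'$, which we return, or a number $x_{i+1}$ with realizers of $S'(\num{x}_{i+1})$ and $R'(\num{x}_i,\num{x}_{i+1})$. If the procedure never returned, it would compute a sequence excluded by Lemma \ref{lem-descent}.
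\end{proof}

\begin{theorem}[Strictness] \label{thm-strict}
For all $k \geq 1$ and $0 < \alpha < \varepsilon_0$, some closed instance of $\M^-_{\omega \cdot \alpha + \omega}$ is unprovable in $\HA + \DNS + \LEM{k} + \M_\alpha$.
\end{theorem}

\begin{proof}
Take the instance given by $S, R, K, G$, with the empty sequence as $a$. Its first and third hypotheses are negations provable in $\mathcal T$, so they are realized. The second is
\[ \forall s \exists t (S(s) \to G \vee (S(t) \wedge R(s,t))). \]
Since $\PA \vdash G$, this sentence is provable in $\mathcal T$, and so is the implication inside it for all numerals. Given $s$, choose $t = s * g(|s|)$ and select the right disjunct. If $S(\num{s})$ is realized, then $s$ is an initial segment of $g$ by Lemma \ref{lem-T}, and so is $t$. Hence $S(\num{t})$ and $R(\num{s},\num{t})$ are negations provable in $\mathcal T$, and every number realizes them. So the second hypothesis is realized too.

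A realizer of $G$ would give $n$ with $\mathcal T \vdash E(\num{n})$, which Lemma \ref{lem-T} excludes. So the instance is not realized, and by Lemma \ref{lem-realized} it is not provable.
\end{proof}

\section{Concrete Interpretations of $\WEHA$}
\label{sec-instances}

We now turn to three of the instances of the parametrised interpretation of \cite{DO}. A sentence is \emph{interpretable} if closed terms witness its interpretation, provably in the verifying theory.

\paragraph{\bf Dialectica and Diller--Nahm interpretations}
Let $\mathbf D$ be $\WEHA + \AC + \MP^\omega + \IP$. The theorems of $\mathbf D$ are interpretable under both interpretations, and $\mathbf D$ proves that each formula $A$ is equivalent to its Dialectica interpretation $\exists u \forall v A_D(u,v)$ \cite{K08,Troelstra}.

\begin{proposition} \label{prop-dialectica}
$\mathbf D$ proves $\M_\alpha$ for every $\alpha < \varepsilon_0$.
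\end{proposition}

\begin{proof}
By Proposition \ref{prop-lower} it is enough to derive $\RDC$. After replacing $A$ by its interpretation, the premise of $\RDC$ says that for all $x, u$,
\[ \forall v A_D(x,u,v) \to \exists y, u' (\forall v A_D(y,u',v) \wedge B(x,y)). \]
By $\IP$ and $\AC$, the objects $y, u'$ are given by total functions of $x, u$. Iterating these functions gives the required sequence, as one checks by induction.
\end{proof}

\paragraph{\bf Bounded functional interpretation}
Let $\mathbf B$ be the theory of Ferreira and Oliva \cite{FO}, with intensional majorizability $\trianglelefteq$, together with its characteristic principles. Its theorems are interpretable. It proves that each formula $A$ is equivalent to $\tilde\exists b \tilde\forall c A_B(b,c)$, where $A_B$ is bounded and monotone in $b$, and the tilde restricts a quantifier to self-majorizing objects. Among the characteristic principles are bounded choice, which supplies monotone bounds for $\forall\exists$-statements, and the bounded Markov principle
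\[ (\forall y A_{\rm bd}(y) \to C_{\rm bd}) \to \tilde\exists b (\forall y \trianglelefteq b\, A_{\rm bd}(y) \to C_{\rm bd}) \]
for bounded formulas $A_{\rm bd}$ and $C_{\rm bd}$.

\begin{proposition} \label{prop-bfi}
$\mathbf B$ proves $\M^-_\alpha$ for every $\alpha < \varepsilon_0$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Proposition \ref{prop-bounded}. Bounded choice gives $(a)$. For $(b)$, assume $\forall n (G \vee P(n))$ and $\neg \forall n P(n)$. By bounded choice and the monotonicity of $P_B$, there is a monotone $f$ with
\[ \forall n (G \vee \tilde\forall c\, P_B(n, fn, c)). \]
We have $\neg \forall n \tilde\forall c\, P_B(n,fn,c)$. So the bounded Markov principle gives a number $N$ with $\neg \forall n \leq N\, \tilde\forall c\, P_B(n,fn,c)$. By induction on $N$ we also have $G \vee \forall n \leq N\, \tilde\forall c\, P_B(n,fn,c)$. Hence $G$.
\end{proof}

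\begin{theorem}[Failure of Goodman's theorem] \label{thm-failure}
For all $k \geq 1$ and $0 < \alpha < \varepsilon_0$ there is an arithmetical sentence which
\begin{enumerate}
\item[$(i)$] is provable in $\WEHA + \AC_{0,0} + \MP$,
\item[$(ii)$] is interpretable under the Dialectica, the Diller--Nahm and the bounded functional interpretation, and
\item[$(iii)$] is not provable in $\HA + \DNS + \LEM{k} + \M_\alpha$.
\end{enumerate}
In particular, neither $\mathbf D$ nor $\mathbf B$ is conservative over $\HA$ with the arithmetical instances of its characteristic principles.
\end{theorem}

\begin{proof}
Take the sentence of Theorem \ref{thm-strict}, and apply Propositions \ref{prop-bounded}, \ref{prop-dialectica} and \ref{prop-bfi}. For the last claim, note that the choice principles have no arithmetical instances. The arithmetical instances of the other characteristic principles all follow from $\LEM{1}$ over $\HA$, since they become provable once $\Pi^0_1$ formulas can be decided and counterexamples to them found.
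\end{proof}

\begin{remark}
By Proposition \ref{prop-basic}\,$(ii)$, for $\alpha \geq \omega$ the theory in $(iii)$ contains Markov's principle for all decidable arithmetical formulas, not only the quantifier-free ones. Also, the theorem applies to any further instance of the parametrised interpretation whose interpretable formulas are closed under deduction and include $(a)$ and $(b)$ of Proposition \ref{prop-bounded}. So no combination of such an interpretation with forcing can yield conservativity over $\HA$ with Markov's principle.
\end{remark}

\section{Final Remarks}

Figure \ref{summary} collects what is now known about the arithmetical parts of the theories considered here.

\begin{figure}[t]
\begin{center}
\small
\begin{tabular}{l|l}
{\bf Theory} & {\bf Arithmetical theorems} \\[1mm]
\hline
$\EHA + \AC$ & exactly those of $\HA$ \cite{Beeson,Goodman78} \\[1mm]
$\CM + \DNS$ & exactly those of $\HA + \DNS + \Mall$ \\[1mm]
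$\CM$ & between $\HA + \Mall$ and $\HA + \DNS + \Mall$ \\[1mm]
$\mathbf D$ & include $\M_\alpha$ for all $\alpha < \varepsilon_0$ \\[1mm]
$\mathbf B$ & include $\M^-_\alpha$ for all $\alpha < \varepsilon_0$
\end{tabular}
\end{center}
\caption{Summary. No row after the first is contained in $\HA + \DNS + \LEM{k} + \M_\alpha$, for any fixed $k$ and $\alpha$.}
\label{summary}
\end{figure}

Double negation shift enters the proof of Theorem \ref{thm-conservation} at one point, where the classical proof of $\Rk_\alpha(R,K)$ is turned into a constructive proof of its double negation. Classical logic is needed before that point to complete a chain of conditions to a choice predicate in Lemma \ref{lem-certified}. We do not know an equally simple axiomatisation of the arithmetical part of $\CM$ without $\DNS$.

Independence of premise is the other ingredient that is missing from the exact result. Applied to a universal statement about a run, it requires a witness to be fixed before the run is known, and the conditions used here cannot record such a commitment. An exact first-order axiomatisation of the Dialectica interpretation thus remains open, as does the corresponding problem for modified realizability. By Proposition \ref{prop-dialectica} and Theorem \ref{thm-strict}, any solution for the Dialectica interpretation must prove $\M_\alpha$ for ordinals cofinal in $\varepsilon_0$, and no one of these schemata will do.

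Finally, we have not determined the exact steps of the hierarchy. Does $\M_\alpha$ already fail to imply $\M_{\alpha + \omega}$? And is $\Mall$ stronger than the union of the schemata $\M^-_\alpha$? A negative answer to the second question would show that $\RDC$ contributes no arithmetical theorems to $\CM + \DNS$.

\section*{Appendix A: Proof of Lemma \ref{lem-density}}

We use the standard finite approximations of continuous functionals; see \cite{LN}. For $p \colon \NN \to \NN$ define $\pi_\sigma(p) \colon \sigma \to \sigma$ by induction on $\sigma$:
\[
\begin{array}{lcl}
\pi_\NN(p)(x) & = & \mbox{the least $i < x$ with $p i \neq 0$, or $x$ if there is none}, \\[1mm]
\pi_{\sigma \to \tau}(p)(H) & = & \pi_\tau(p) \circ H \circ \pi_\sigma(p).
\end{array}
\]
By extensionality, $\pi_\sigma(\lambda i . 0)$ is the identity. Also $\pi_\NN(\chi_n)(x) = \min(x,n)$.

Next we define terms $b_\sigma \colon \NN$, $c_\sigma \colon \sigma \to \NN$ and $e_\sigma \colon \NN \to \sigma$, with a free variable $n$, such that provably
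\[ c_\sigma x \leq b_\sigma \qquad \mbox{and} \qquad e_\sigma(c_\sigma x) = \pi_\sigma(\chi_n)(x). \]
At type $\NN$ take $b_\NN = n$, $c_\NN x = \min(x,n)$ and $e_\NN i = i$. At type $\sigma \to \tau$ let $c_{\sigma \to \tau} H$ be the code of the sequence $\langle c_\tau(H(e_\sigma i)) \rangle_{i \leq b_\sigma}$. Let $b_{\sigma \to \tau}$ bound the codes of all sequences of length $b_\sigma + 1$ with entries at most $b_\tau$. Let $e_{\sigma \to \tau}\, s = \lambda x . e_\tau(s_{c_\sigma x})$. Then
\[ e_{\sigma \to \tau}(c_{\sigma \to \tau} H)(x) = e_\tau(c_\tau(H(e_\sigma(c_\sigma x)))) = \pi_\tau(\chi_n)(H(\pi_\sigma(\chi_n)(x))), \]
as required.

Finally, let $d \langle n, i \rangle$ be $e_\sigma i$ for the given value of $n$. Given $H$ and $x$, apply the premise of the lemma to $P = \lambda p . H(\pi_\sigma(p)(x))$. It yields $n$ with $H(\pi_\sigma(\chi_n)(x)) = Hx$, that is, $H(d \langle n, c_\sigma x \rangle) = Hx$. \qed

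\end{document}
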